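\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\rest}{\mathbin{\restriction}}
\newcommand{\ins}{\trianglelefteq}
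\newcommand{\pins}{\triangleleft}

\title{A short proof of Sargsyan's theorem on\\ stationary-tower-like embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Sargsyan proved that the minimal mouse with a Woodin limit of Woodin cardinals has no stationary-tower-like embedding below its second Woodin cardinal. We give a short proof that uses only comparison, $\Q$-structures and the fully backgrounded construction. The embedding need not be an ultrapower, and the forcing need only collapse the first Woodin cardinal.
\end{abstract}

An ideal is \emph{precipitous} when its generic ultrapowers are well-founded. Foreman, Magidor and Shelah \cite{FMS} showed that a supercompact cardinal does not suffice to make the nonstationary ideal precipitous. One can still ask whether large cardinals yield some precipitous ideal on $\omega_1$, and extender models provide evidence that they do not. For instance, Schimmerling and Veli\v{c}kovi\'c \cite{SV} showed that a Woodin limit of Woodin cardinals is not enough. Related results are in \cite{CS}.

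On the other hand, a Woodin cardinal always yields a generic embedding with critical point $\omega_1$ whose target contains every real of the extension, namely the one given by Woodin's countable stationary tower \cite{Larson}. Sargsyan \cite{Sar} asked whether a smaller forcing can do the same, in the following sense.

\begin{definition}[{\cite[Definition 0.3]{Sar}}]\label{stlike}
Let $\delta$ be a Woodin cardinal, and assume that the supremum $\mu$ of the smaller Woodin cardinals is less than $\delta$. There is an \emph{st-like embedding below $\delta$} if some poset $\bP$ with $\mu<|\bP|<\delta$ forces that
\begin{enumerate}
\item $(\mu^+)^V$ is countable,
\item there is an elementary $j:V\to N$ with critical point $\omega_1^V$, where $N$ is an inner model of the extension containing all of its reals, and
\item for some regular $\nu<\delta$, each element of $N$ has the form $j(f)(s)$ with $s\in[\nu]^{<\omega}$ and $f\in V$ a function on $[\nu]^{|s|}$.
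\end{enumerate}
\end{definition}

As reported in \cite{Sar}, Woodin knew that extender models have no such embedding below their first Woodin cardinal. The main theorem of \cite{Sar} deals with the next case.

\begin{theorem}[{Sargsyan \cite[Theorem 0.5]{Sar}}]\label{sargsyan}
In the minimal mouse with a Woodin limit of Woodin cardinals, there is no st-like embedding below the second Woodin cardinal.
\end{theorem}

We prove a somewhat stronger statement. Throughout the paper, $\phi$ is one of the sentences ``there is a Woodin limit of Woodin cardinals'' and ``there are infinitely many Woodin cardinals'', and $\M$ is the minimal proper class mouse satisfying $\phi$. As in \cite{Sar}, $\M$ is obtained by iterating away the top measure of its sharp. We fix $n\geq 1$ and let $\mu<\delta$ be the $n$th and $(n+1)$st Woodin cardinals of $\M$.

\begin{theorem}\label{main}
Suppose $g$ is generic over $\M$ for a poset in $\M|\delta$, and $\mu$ is countable in $\M[g]$. Then there is no elementary $j:\M\to\N$ such that $\N$ is transitive and $\bR^\N=\bR^{\M[g]}$.
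\end{theorem}

Theorem \ref{sargsyan} follows by taking $n=1$, since a poset of size less than $\delta$ has a copy in $\M|\delta$.

The proof in \cite{Sar} is the only earlier one known to us. It finds a premouse that $\N$ believes to be iterable but $\M[g]$ does not, and analyzes this failure of iterability inside $\M[g]$. The analysis requires universally Baire representations of iteration strategies, $S$-constructions, a comparison interleaved with a genericity iteration, and a minimal counterexample to iterability that takes care of fatal drops. The contradiction comes from a covering theorem for backgrounded constructions, which is proved from the HOD analysis of the derived model.

Two changes make all of this unnecessary. First, we never iterate a premouse supplied by $\N$. We use $j$ once, to reflect the situation to a countable hull $\cP$ of a level of $\M$. The result is a small generic extension of $\cP$ containing a new mouse $\R$ over $\cP|\mu^\cP$, where now $\cP$ and $\R$ are really iterable. Second, we compare $\R$ with a level of $\cP$ itself, whose height is still a cardinal of the extension simply because the forcing is small. This comparison is done in $V$, so we know beforehand that it succeeds. Its last model on the $\cP$-side has no Woodin cardinals above $\mu^\cP$, and this rules out overlapped $\Q$-structures at all earlier stages.

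The plan of playing an unwanted mouse against the correct computation of successor cardinals is Sargsyan's, and the absoluteness argument in Section \ref{final} is a standard one that also occurs in \cite{Sar}. Lemma \ref{long} is a form of the classical universality argument (see \cite[\S3]{CMIP}). Lemma \ref{guided} is an easy case of the known method of computing iteration strategies inside mice by reconstructing $\Q$-structures (see \cite[\S5]{DMATM}, \cite{SILE}, \cite[\S5]{MiM} and \cite[\S1]{Sar}). We prove both lemmas, and we use no result of \cite{Sar}.

\section{On comparisons and backgrounded constructions}

Premice are those of \cite{OIMT}, relativized to a \emph{base} $x$, that is, to a transitive structure that comes with a well-ordering. For example, a passive premouse is a base. When we speak of cardinals of an $x$-premouse, and in particular of its Woodin cardinals, we mean those above the rank of $x$. An $x$-premouse is \emph{projecting} if it is sound and projects to $x$. We count $x$ itself as a projecting initial segment of every $x$-premouse.

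An ordinal $\gamma$ is a \emph{strong cutpoint} of $\Q$ if no extender $F$ on the $\Q$-sequence, including the top one, has $\crit(F)\leq\gamma\leq\lh(F)$. In that case we may regard $\Q$ as a premouse over $\Q|\gamma$, and we do so without changing notation.

A \emph{mouse} is a premouse that is $(\omega_1+1)$-iterable in $V$. Iteration trees are normal and of maximal degree. A \emph{coiteration} is a pair of padded trees formed by removing least disagreements, with any cofinal well-founded branches at limit stages. When we compare mice, the branches are chosen by iteration strategies. If $\T$ has limit length, then $C(\T)$ is its common part model and $\delta(\T)$ is the height of $C(\T)$.

A premouse is \emph{small} if it has no active initial segment $\Q$, with top extender $F$, such that $\Q|\crit(F)\models\phi$. Smallness passes to initial segments and to the models of iteration trees, and it is preserved when a premouse is regarded as a premouse over a strong cutpoint. By minimality, $\M$ is small. The Woodin cardinals of $\M$ are bounded below $\omega_1^V$, which is inaccessible in $\M$. In particular, generics for posets in $\M|\delta$ exist in $V$.

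We use three standard facts. The first is the comparison theorem, together with the usual argument about projecting mice.

\begin{fact}[{\cite[3.11, 3.12]{OIMT}}]\label{comp}
The comparison of two countable $x$-mice ends at a countable stage. If both are projecting, then one is an initial segment of the other. If a comparison of an $x$-mouse $\K\models\ZFC^-$ with a projecting $x$-mouse $\R$ ends with models $\K'$ and $\R'$, then either $\R\ins\K$, or the branch from $\K$ to $\K'$ does not drop and $\K'\ins\R'$.
\end{fact}

Let $b$ be a cofinal well-founded branch of $\T$. Recall that $\Q(b,\T)$ is the least initial segment of the model of $b$ that extends $C(\T)$ and either defines a failure of the Woodinness of $\delta(\T)$ or projects below $\delta(\T)$, if there is such a segment. It is $\delta(\T)$-sound and projects to $\delta(\T)$ or below. Trees on it above $\delta(\T)$ are normal continuations of $\T^\frown b$.

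\begin{fact}[{\cite[6.10--6.12]{OIMT}}]\label{unique}
If $\Q(b,\T)\ins\Q(c,\T)$, then $b=c$. Moreover, $b$ belongs to every transitive model of $\ZFC$ that contains $\T$ and $\Q(b,\T)$.
\end{fact}

The second assertion is the usual consequence of branch uniqueness, $\Sigma^1_1$-absoluteness and the homogeneity of the collapse.

\begin{fact}[{\cite[\S\S11, 12]{FSIT}}]\label{back}
Let $\W\models\ZFC$ be a mouse, $\eta$ a cardinal of $\W$, $g$ generic over $\W$ for a possibly trivial poset in $\W|\eta$, and $x\in(\W|\eta)[g]$ a base. Run the fully backgrounded construction over $x$ through the ordinals of $\W[g]$, with background extenders coming from the total extenders on the $\W$-sequence with critical point above $\eta$. The construction converges to an $x$-mouse, and every Woodin cardinal of $\W$ above $\eta$ is Woodin in this mouse.\footnote{The smallness assumption of \cite{FSIT} serves there to obtain iterability, which here is inherited from $\W$. Woodinness in a mouse is witnessed by extenders on its sequence; see \cite{MiM} and \cite{Def}.}
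\end{fact}

Suppose $\cP$ is a mouse with $\cP\equiv\M$, in the language of premice, and $g$ is generic over $\cP$ for a poset in $\cP|\delta^\cP$. We write $\B(x)^{\cP[g]}$ for the output of this construction with $\eta=\delta^\cP$. The operator $\B$ is uniformly definable over $\cP[g]$ from the extender sequence of $\cP$.

\begin{lemma}\label{overlap}
If $\gamma$ is Woodin in a premouse $\Q$ and $\Q|\gamma$ has only finitely many Woodin cardinals, then $\gamma$ is a strong cutpoint of $\Q$.
\end{lemma}

\begin{proof}
Otherwise some $F$ on the $\Q$-sequence has $\kappa=\crit(F)\leq\gamma<\lh(F)$. Then $\gamma$ is Woodin in $\mathrm{Ult}(\Q|\lh(F),F)$ and $\kappa\leq\gamma<i_F(\kappa)$. By elementarity, $\kappa$ is a limit of Woodin cardinals of $\Q|\lh(F)$, and these are Woodin in $\Q|\gamma$.
\end{proof}

The next lemma assumes no iterability. We will apply it once in $V$ and once inside a generic extension of a mouse.

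\begin{lemma}\label{long}
Let $\theta$ be an uncountable regular cardinal, and let $\K$ and $\R$ be sound $x$-premice such that $\K$ has height $\theta$ and $|\R|<\theta$. Assume that either
\begin{enumerate}
\item[(a)] $\K$ has a largest cardinal, which is a successor cardinal of $\K$, or
\item[(b)] $\K\models\ZFC+\phi$ and $\R$ is small.
\end{enumerate}
Then no coiteration of $\K$ with $\R$ has length $\theta+1$.
\end{lemma}

\begin{proof}
Suppose $(\T,\U)$ is such a coiteration, with models $\K_\beta$ and $\R_\beta$. In both cases $\K$ satisfies $\ZFC^-$ and ``${}^\kappa y$ is a set for every set $y$ and inaccessible $\kappa$''. So by induction, $\K_\beta\subseteq H_\theta$ and $\R_\beta\in H_\theta$ for all $\beta<\theta$. The indices of the disagreements are cofinal in $\theta$, so $\K_\theta|\theta=\R_\theta|\theta$.

Take $X\prec H_{\theta^+}$ with $\T,\U\in X$ and $X\cap\theta=\alpha<\theta$, and let $\pi$ be the inverse of its transitive collapse. Then $\alpha$ lies on both branches leading to $\theta$, above all their drops. Each $X\cap\K_\beta$ with $\beta<\alpha$ is transitive, and $X\cap\K_\theta$ is the direct limit of these sets along a tail of $[0,\alpha)_\T$. Hence, letting $\bar\K=\pi^{-1}(\K_\theta)$,
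\begin{enumerate}
\item[(1)] $\bar\K$ is a transitive subset of $\K_\alpha$ on which $\pi$ agrees with $i^\T_{\alpha,\theta}$.
\end{enumerate}
If $[0,\theta]_\T$ drops, then the models on this tail have size less than $\theta$ and so are subsets of $X$. Thus $\bar\K=\K_\alpha$ in that case. As $\K_\alpha\neq\K_\theta$, the map $i^\T_{\alpha,\theta}=\pi\rest\K_\alpha$ then moves an ordinal, so $\alpha\in\K_\alpha$ and $\theta\in\K_\theta$. The same reasoning always applies to $\U$, and gives
\begin{enumerate}
\item[(2)] $i^\U_{\alpha,\theta}=\pi\rest\R_\alpha$, and this map has critical point $\alpha$.
\end{enumerate}

We claim that $\theta\notin\K_\theta$. Otherwise, by (1), $i^\T_{\alpha,\theta}$ has critical point $\alpha$ and sends $\alpha$ to $\theta$. Moreover $\wp(\alpha)\cap\K_\alpha\subseteq\bar\K$. This is clear if the branch drops. If it does not, then $\alpha$ is inaccessible in $\K_\alpha$, so $\wp(\theta)^{\K_\theta}\in X\cap\K_\theta$, and (1) gives $\wp(\alpha)^{\K_\alpha}\in\bar\K$. So both branch embeddings agree with $\pi$ on $\wp(\alpha)\cap\K_\alpha=\wp(\alpha)\cap\R_\alpha$. The first extenders used on $[\alpha,\theta]_\T$ and $[\alpha,\theta]_\U$ are therefore compatible. By the initial segment condition this cannot happen in a coiteration, exactly as in the proof of \cite[3.11]{OIMT}.

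It follows that $\K_\theta$ has height $\theta$ and that $[0,\theta]_\T$ does not drop. Hence
\[
\K\equiv\K_\theta\equiv\bar\K=\R_\theta|\alpha.
\]
By (2), some model of $\U$ has an active initial segment $\Q$ whose top extender has critical point $\alpha$ and for which $\Q|\alpha=\R_\theta|\alpha$. So $\K$ has no largest cardinal, which refutes (a). If $\K\models\phi$, then $\Q$ is not small, which refutes (b).
\end{proof}

\begin{corollary}\label{full}
Let $g$ be generic over $\M$ for a poset in $\M|\delta$, and let $x\in(\M|\delta)[g]$ be a base.
\begin{enumerate}
\item Every small projecting $x$-mouse is an initial segment of $\B(x)^{\M[g]}$.
\item If $x\in\M$, then every real of $\M$ belongs to a projecting initial segment of $\B(x)^\M$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\K=\B(x)^{\M[g]}|\omega_1^V$. By Fact \ref{back}, $\K$ is a mouse satisfying $\ZFC+\phi$. By Lemma \ref{long}(b), its comparison with a small projecting $x$-mouse $\R$ ends at a countable stage. The last model on the $\R$-side is countable, so Fact \ref{comp} gives $\R\ins\K$.

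For clause 2, let $\W$ be the output of the construction of Fact \ref{back} done over $\emptyset$ inside $\B(x)^\M$, with $\eta=\delta$. The argument just given shows that every projecting initial segment of $\M$ is an initial segment of $\W$. So every real of $\M$ is in $\B(x)^\M$, and hence in one of its projecting initial segments.
\end{proof}

\section{No new mice in small generic extensions}

In this section $\cP$ is either $\M$ or a countable mouse with $\cP\equiv\M$, and $g$ is generic over $\cP$ for a poset $\bP\in\cP|\delta^\cP$. Let $\eta\geq\mu^\cP$ be the least cardinal of $\cP$ with $\bP\in\cP|\eta$, and set
\[
a=\cP|\mu^\cP,\qquad \theta=(\eta^{++})^\cP,\qquad \K=\cP|\theta.
\]
Then $\theta<\delta^\cP$, and $\theta$ is regular in $\cP[g]$. By Lemma \ref{overlap} we may regard $\K$ as an $a$-mouse. As such it has no Woodin cardinals. Fix in $V$ an iteration strategy $\Sigma$ for this $a$-mouse.

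\begin{definition}
Work in $\cP[g]$. A tree $\T$ on $\K$ is \emph{relevant} if it has limit length at most $\theta$ and $C(\T)$ has no Woodin cardinals. A cofinal well-founded branch $b$ of such a tree is \emph{guided} if $\Q(b,\T)$ exists, has $\delta(\T)$ as a strong cutpoint, and is, as a $C(\T)$-premouse, a projecting initial segment of $\B(C(\T))$. The tree $\T$ is \emph{guided} if it chooses a guided branch at each limit stage below its length.
\end{definition}

Note that if $\T$ is relevant and $\lambda<\lh(\T)$ is a limit, then $\T\rest\lambda$ is relevant, because $\delta(\T\rest\lambda)$ is a cardinal of $C(\T)$.

\begin{lemma}\label{guided}
If $\T\in\cP[g]$ is relevant and according to $\Sigma$, then $\Sigma(\T)$ belongs to $\cP[g]$, where it is the unique guided branch of $\T$.
\end{lemma}

\begin{proof}
Let $b=\Sigma(\T)$. If $b$ drops, then its model projects below $\delta(\T)$. If it does not, then its model has a largest cardinal and no Woodin cardinals, so $\delta(\T)$ belongs to that model and is not Woodin there. In either case $\Q=\Q(b,\T)$ exists. Either $\Q=C(\T)$ or $\delta(\T)$ is Woodin in $\Q$, so $\delta(\T)$ is a strong cutpoint of $\Q$ by Lemma \ref{overlap}. Thus $\Q$ is a small projecting $C(\T)$-mouse.

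If $c$ is a guided branch of $\T$, then $\Q(c,\T)$ is also a projecting $C(\T)$-mouse, by Fact \ref{back}. So $c=b$ by Facts \ref{comp} and \ref{unique}. We have shown:
\begin{enumerate}
\item[(1)] if a relevant tree according to $\Sigma$ has a guided branch, then $\Sigma$ chooses that branch.
\end{enumerate}
By induction on length, it follows that every guided relevant tree is according to $\Sigma$.

Suppose first that $\cP=\M$. Then $\Q\ins\B(C(\T))^{\M[g]}$ by Corollary \ref{full}. So $b\in\M[g]$ by Fact \ref{unique}, and $b$ is guided. As $\bP$, $g$ and $\T$ were arbitrary, $\M$ satisfies the following sentence, in which $\K$ is defined from $\bP$ as above:
\begin{enumerate}
\item[(2)] every poset $\bP$ of rank less than $\delta$ forces that every guided relevant tree on $\K$ has a guided branch.
\end{enumerate}

In the general case, $\cP$ satisfies (2) because $\cP\equiv\M$. We argue by induction on $\lh(\T)$. By the induction hypothesis $\T$ is guided. By (2) it has a guided branch in $\cP[g]$, and by (1) any such branch equals $b$.
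\end{proof}

\begin{theorem}\label{nonew}
Suppose $\cP$ is countable. Then every projecting $a$-mouse that belongs to $\cP[g]$ belongs to $\cP$.
\end{theorem}

\begin{proof}
Suppose $\R$ is a counterexample. Since $\R$ is projecting, it has size less than $\theta$ in $\cP[g]$. Compare $\K$ with $\R$ in $V$, using $\Sigma$ on the $\K$-side. Let $(\T,\U)$ be the resulting coiteration, $\zeta+1$ its length, and $\K_\beta$ and $\R_\beta$ its models. As $\R\notin\cP$, Fact \ref{comp} shows that $[0,\zeta]_\T$ does not drop and that $\K_\zeta\ins\R_\zeta$. So $\K_\zeta$ has a largest cardinal, has no Woodin cardinals, and has height at least $\theta$.

For $\beta<\zeta$, let $\ell_\beta$ be the index of the least disagreement between $\K_\beta$ and $\R_\beta$. These two models agree with $\K_\zeta$ below $\ell_\beta$. Also $\ell_\beta$ is a cardinal in the last model of a side that moves at stage $\beta$. Since $\K_\zeta\ins\R_\zeta$, it is either a cardinal of $\K_\zeta$ or the height of $\K_\zeta$.

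\medskip
\noindent\textit{Claim 1.} Let $\lambda\leq\zeta$ be a limit and $\gamma=\sup_{\beta<\lambda}\ell_\beta$. Then $\K_\zeta|\gamma$ has no Woodin cardinals. If $\U$ moves cofinally often below $\lambda$, then $\Q([0,\lambda)_\U,\U\rest\lambda)$ exists and is an initial segment of $\K_\lambda$.

\medskip
\noindent\textit{Proof.} The ordinal $\gamma$ is a limit of cardinals of $\K_\zeta$, which has a largest cardinal. So $\gamma$ is a cardinal of $\K_\zeta$. A Woodin cardinal of $\K_\zeta|\gamma$ would therefore be Woodin in $\K_\zeta$, so there is none.

Since $\gamma$ is not Woodin in $\K_\zeta$ either, there is a least $\Q\pins\K_\zeta$ that extends $\K_\zeta|\gamma$ and defines a failure of its Woodinness. This $\Q$ projects to $\gamma$. It suffices to see that $\Q$ is an initial segment of both $\K_\lambda$ and $\R_\lambda$. That is clear if $\lambda=\zeta$. If $\lambda<\zeta$, then $\ell_\lambda>\gamma$, because a level without a largest cardinal is passive. As $\ell_\lambda$ is a cardinal or the height of $\K_\zeta$, the height of $\Q$ is less than $\ell_\lambda$, and below $\ell_\lambda$ the three models agree.\hfill$\dashv$

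\medskip
\noindent\textit{Claim 2.} The restriction of $(\T,\U)$ to $\min(\zeta,\theta)+1$ belongs to $\cP[g]$.

\medskip
\noindent\textit{Proof.} In $\cP[g]$, coiterate $\K$ and $\R$ by the following recursion. At successor stages, remove the least disagreement. At a limit stage $\lambda\leq\theta$, a side that has stopped moving needs no choice of branch. Apart from this, first take the unique guided branch on the $\K$-side. Then, on the $\R$-side, take the unique branch whose $\Q$-structure is an initial segment of the $\lambda$th model of the $\K$-side.

We check by induction that the recursion is defined and follows $(\T,\U)$ through stage $\min(\zeta,\theta)$. Suppose it does so below a limit $\lambda\leq\min(\zeta,\theta)$. Then $\T\rest\lambda$ and $\U\rest\lambda$ belong to $\cP[g]$. If $\T$ moves cofinally often below $\lambda$, then $\T\rest\lambda$, with the padding removed, is relevant by Claim 1. So the recursion chooses $[0,\lambda)_\T$ by Lemma \ref{guided}. In any case it obtains $\K_\lambda$. If $\U$ moves cofinally often below $\lambda$, then Claim 1 and Fact \ref{unique} show that $[0,\lambda)_\U$ belongs to $\cP[g]$ and is the branch chosen.\hfill$\dashv$

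\medskip
Now work in $\cP[g]$, where $\theta$ is regular. By Claim 2 and Lemma \ref{long}(a), $\zeta<\theta$. So $\U\in\cP[g]$, and $\R_\zeta$ has size less than $\theta$ there. This is impossible, as $\theta\subseteq\K_\zeta\ins\R_\zeta$.
\end{proof}

\section{No embeddings that capture the reals}\label{final}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\cS=\M|\Theta$, where $\Theta$ is one of the indiscernibles of $\M$. Then $\cS\prec\M$. The following two statements about the parameter $\cS$, in which $\B$ is computed in $\cS$, are true in $\M$.
\begin{enumerate}
\item[(1)] For every countable base $x$, every real belongs to a projecting initial segment of $\B(x)$.
\item[(2)] Suppose $\cP$ is a countable premouse that embeds elementarily into $\cS$, and $h$ is generic over $\cP$ for a poset in $\cP|\delta^\cP$. Then every projecting initial segment of $\B(\cP|\mu^\cP)$ that belongs to $\cP[h]$ belongs to $\cP$.
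\end{enumerate}
Statement (1) follows from Corollary \ref{full}. For (2), note that in $V$ any such $\cP$ is a mouse, by the copying construction, and $\cP\equiv\M$. The initial segments of $\B(\cP|\mu^\cP)$ are mice in $V$ by Fact \ref{back}. So Theorem \ref{nonew} applies.

Now suppose that $g\subseteq\bP\in\M|\delta$ and $j:\M\to\N$ form a counterexample to the theorem. Then (1) and (2) hold in $\N$ of $j(\cS)$. Having the same reals, $\N$ and $\M[g]$ have the same hereditarily countable sets. One of these is $a=\M|\mu$. Let $z\in\M[g]$ be a real coding the ordinal $\mu$, so that $z\notin\M$. By (1) in $\N$, there is a projecting
\[
\R\ins\B(a)^{j(\cS)}
\]
with $z\in\R$. Then $\R\notin\M$. Since $\R$ is projecting, it is countable in $\N$ and hence in $\M[g]$.

In $\M[g]$, take a countable elementary substructure of $\cS[g]$, with predicates for $\cS$ and its extender sequence, that contains $a$, $\R$, $\bP$ and $g$. The inverse of its transitive collapse has the form
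\[
\pi:\cP[h]\to\cS[g],
\]
where $\pi\rest\cP:\cP\to\cS$ is elementary and $h$ is generic over $\cP$ for a poset in $\cP|\delta^\cP$. Since $a$ and $\R$ are hereditarily countable in $\cS[g]$, they are fixed by $\pi$. Therefore
\[
\cP|\mu^\cP=a\qquad\text{and}\qquad\R\in\cP[h]\setminus\cP.
\]

Both $\cP$ and $h$ are hereditarily countable in $\M[g]$, so they belong to $\N$ and are countable there. The map $j\circ(\pi\rest\cP)$ embeds $\cP$ elementarily into $j(\cS)$. Thus the tree of finite attempts to build such an embedding, formed in $\N$ from an enumeration of $\cP$, is ill-founded. By absoluteness it has a branch in $\N$. So $\N$ satisfies that $\cP$ embeds elementarily into $j(\cS)$, and then $\cP$, $h$ and $\R$ contradict (2) in $\N$.
\end{proof}

Neither hypothesis on $g$ in Theorem \ref{main} can be omitted. The countable stationary tower at $\mu$ shows that $\mu$ must be collapsed, and the one at $\delta$ shows that the poset must be smaller than $\delta$. Our argument depends on $\mu$ being a strong cutpoint, so it does not address the problem, raised in \cite{Sar}, of what happens at overlapped Woodin cardinals.

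\begin{thebibliography}{99}

\bibitem{CS} B.~Claverie and R.~Schindler, Woodin's axiom $(*)$, bounded forcing axioms, and precipitous ideals on $\omega_1$, \emph{J. Symbolic Logic} 77 (2012), 475--498.

\bibitem{FMS} M.~Foreman, M.~Magidor and S.~Shelah, Martin's Maximum, saturated ideals, and non-regular ultrafilters. Part I, \emph{Ann. of Math.} 127 (1988), 1--47.

\bibitem{Larson} P.~B.~Larson, \emph{The Stationary Tower}, University Lecture Series 32, American Mathematical Society, 2004.

\bibitem{FSIT} W.~J.~Mitchell and J.~R.~Steel, \emph{Fine Structure and Iteration Trees}, Lecture Notes in Logic 3, Springer, 1994.

\bibitem{Sar} G.~Sargsyan, Negative results on precipitous ideals on $\omega_1$, \emph{J. Symbolic Logic} 88 (2023). Numbering follows the arXiv version of October 2021.

\bibitem{SV} E.~Schimmerling and B.~Veli\v{c}kovi\'c, Collapsing functions, \emph{Math. Logic Quarterly} 50 (2004), 3--8.

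\bibitem{SILE} R.~Schindler and J.~R.~Steel, The self-iterability of $L[E]$, \emph{J. Symbolic Logic} 74 (2009), 751--779.

\bibitem{MiM} F.~Schlutzenberg, \emph{Measures in Mice}, Ph.D. thesis, University of California, Berkeley, 2007. arXiv:1301.4702.

\bibitem{Def} F.~Schlutzenberg, The definability of $\mathbb{E}$ in self-iterable mice, \emph{Ann. Pure Appl. Logic} 174 (2023). arXiv:1412.0085.

\bibitem{CMIP} J.~R.~Steel, \emph{The Core Model Iterability Problem}, Lecture Notes in Logic 8, Springer, 1996.

\bibitem{DMATM} J.~R.~Steel, Derived models associated to mice, in \emph{Computational Prospects of Infinity, Part I: Tutorials}, World Scientific, 2008, 105--193.

\bibitem{OIMT} J.~R.~Steel, An outline of inner model theory, in \emph{Handbook of Set Theory}, Springer, 2010, 1595--1684.

\end{thebibliography}

\end{document}
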